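\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\title{Generalized coherent states for degenerate quantum boxes at large amplitude:
uniform, singular continuous and pure point phase distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The large-amplitude behavior of the generalized coherent states of a particle in a $D$-dimensional cubic box is derived for every $D\ge2$. The Pegg-Barnett phase distribution is proved to converge, but never to a sharp phase. Its limit is uniform for $D=2$, an atom plus a singular continuous measure for $D=3$, and an infinite family of atoms for $D\ge4$. The Mandel parameter tends to zero for $D\ge3$. For $D=2$ it stays away from $-1$, contrary to what earlier numerical work suggests, and tends to zero outside a sparse set of amplitudes. Finally, a refined number-phase entropic uncertainty relation is obtained, and the sum of the two entropies is shown to diverge exactly when $D=2$ or $D=3$.
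\end{abstract}

{\bf Keywords:} Nonlinear coherent state, Degenerate spectrum, Phase distribution, Mandel parameter, Entropic uncertainty relation, Sums of squares

\section{Introduction}
Coherent states adapted to a degenerate Hamiltonian go back to Klauder's work on the hydrogen atom \cite{klauder}. Fox and Choi treated the accidental degeneracies of the square box with Gaussian weights \cite{fox}, and Dello Sbarba and Hussin attached one vector to each eigenspace \cite{sbarba}. Honarasa, Tavassoly, Hatami and Roknizadeh then built nonlinear coherent states on these vectors and examined their number and phase properties \cite{hthr}. Their plots for the square box show a Mandel parameter close to $-1$ for $z\gtrsim14$ and a phase peak that sharpens with $z$. Later, Moran made a related construction for the two-dimensional Morse potential \cite{moran}. For the nondegenerate one-dimensional well, the Gaussian form of the states at large amplitude is known \cite{antoine,fiset}. We know of no corresponding limit theorem for the degenerate boxes, whose weights depend on the arithmetic of sums of squares. Here we prove such theorems, without any unproved hypothesis.

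Section 2 defines the states, gives the main theorem and locates the levels that matter. Section 3 treats the Mandel parameter, the phase distribution and the entropies for a general class of degenerate spectra. Section 4 applies this to the boxes and, for comparison, to the oscillator. Time evolution is considered in section 5.

\section{Generalized coherent states at large amplitude}
Let $0=\rho_0<\rho_1<\cdots$ be the distinct shifted energies and $d_n$ their degeneracies. From an orthonormal basis $|n,l\rangle$ of the $n$th eigenspace one forms $|n,d_n,\eta_n\rangle=\sum_{l=0}^{d_n-1}e^{il\eta_n}|n,l\rangle$. The states of \cite{sbarba,hthr} are
\begin{equation}\label{state}
|z\rangle=\mathcal N(x)^{-1/2}\sum_{n\ge0}\frac{z^n}{\sqrt{[\rho_n]!}}\,|n,d_n,\eta_n\rangle,
\qquad \mathcal N(x)=\sum_{n\ge0}\frac{d_nx^n}{[\rho_n]!},
\end{equation}
where $x=|z|^2$ and $[\rho_n]!=\rho_1\cdots\rho_n$. The argument of $z$ only rotates the phase, so we take $z>0$. The distribution of the level number $N$ and the Pegg-Barnett distribution \cite{pegg,hthr} are
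\begin{equation}
p_n=\frac{d_nx^n}{\mathcal N(x)[\rho_n]!},\qquad
P(\theta)=\frac{|\psi(\theta)|^2}{2\pi},\qquad \psi(\theta)=\sum_n\sqrt{p_n}\,e^{-in\theta}.
\end{equation}
The Mandel parameter and the entropies are
\begin{equation}
Q=\frac{\operatorname{Var}N}{\langle N\rangle}-1,\qquad
R_N=-\sum_np_n\ln p_n,\qquad R_\phi=-\int_{-\pi}^{\pi}P\ln P\,d\theta .
\end{equation}
For the $D$-dimensional box, let $d(m)$ count the ordered representations of $m$ as a sum of $D$ squares of positive integers. The levels $E_0<E_1<\cdots$ are the $m$ with $d(m)>0$. Then $\rho_n=E_n-D$ and $d_n=d(E_n)$.

\begin{theorem}
For the box of dimension $D\ge2$, the following hold as $z\to\infty$.
\begin{itemize}
\item[(i)] $P(\theta)d\theta$ converges weakly to a probability measure $\mu_D$ on the circle. The measure $\mu_2$ is uniform. The measure $\mu_3$ is an atom at $0$, of mass strictly between $0$ and $1$, plus a singular continuous measure. For $D\ge4$, $\mu_D$ consists of infinitely many atoms, all at rational multiples of $2\pi$.
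\item[(ii)] $Q\to0$ for $D\ge3$. For $D=2$, $1+Q$ stays between two positive constants. Moreover, for each $\eps>0$ the set of $z\in[Z,2Z]$ with $|Q|>\eps$ has measure $O_\eps(Z^{1-c(\eps)})$, where $c(\eps)>0$.
\item[(iii)] $R_N+R_\phi$ tends to infinity for $D=2,3$ and stays bounded for $D\ge4$. For $D=2$ it is at least $\ln\ln\ln z-O(1)$.
\end{itemize}
\end{theorem}

We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ for $f\ll g\ll f$. The positive constants $c,C$ may change from line to line, and all constants may depend on $D$. We put $L=\ln x$ and $\lambda=\ln L$.

Consider first a general spectrum with counting function $B(y)=\max\{n:\rho_n\le y\}$. Let $\beta=\beta(x)\in[1/L,1]$ be a density of levels and $\nu=\nu(x)\gg1$ a density of states. The widths of the state in energy and in level number will be
\begin{equation}
H=\sqrt{x/\beta},\qquad \Delta=\beta H=x/H .
\end{equation}
We assume the following as $x\to\infty$.
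\begin{itemize}
\item[(A1)] $B(x)\sim\beta x$, and $\rho_n$, $d_n$ grow at most polynomially in $n$.
\item[(A2)] Uniformly for $x/2\le y\le2x$, one has $B(y+H)-B(y)\asymp\Delta$ and $\sum_{y<\rho_n\le y+H}d_n\asymp\nu H$.
\item[(A3)] For fixed $s<t$, one has $\sum_{x+sH<\rho_n\le x+tH}d_n\sim(t-s)\nu H$.
\end{itemize}
Put $w_n=x^n/[\rho_n]!$ and $W(y)=w_{B(y)}/w_{B(x)}$, so that $p_n$ is proportional to $d_nW(\rho_n)$. Then
\begin{equation}\label{W}
-\ln W(y)=\sum|\ln(\rho_n/x)|,
\end{equation}
where the sum is over $\rho_n\in(x,y]$ or $\rho_n\in(y,x]$. Thus $W$ increases up to $W(x)=1$ and then decreases.

Call $I_j=(x+jH,x+(j+1)H]$, $|j|\le\Delta/3$, the central blocks. By (A2), each of them except $I_{-1}$ and $I_0$ contributes at least a positive constant to (\ref{W}). Each fixed block contributes $O(1)$. Hence $W\ll e^{-c|j|}$ on $I_j$, and $W\gg1$ on each fixed block.

Outside the central blocks $W\ll e^{-c\Delta}$. There are $O(x)$ levels below them, and $w_{n+1}/w_n\le3/4$ above them. It follows that $\sum_nd_nW(\rho_n)\asymp\nu H$ and
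\begin{equation}\label{pn}
p_n\asymp\frac{d_nW(\rho_n)}{\nu H},\qquad \sum_{\rho_n\in I_j}p_n\ll e^{-c|j|}.
\end{equation}
By (A1), the sum of $(n+x)^C\sqrt{p_n}$ over the outer levels is $O(x^{-10})$ for any fixed $C$. These levels are negligible in every estimate below and will be omitted.

\section{Nonclassical properties}
\subsection{Mandel parameter}\label{mandel}
On $I_j$ we have $|n-B(x)|\ll(1+|j|)\Delta$. Therefore (\ref{pn}) gives $\langle N\rangle=B(x)+O(\Delta)\sim\Delta^2$ and $\operatorname{Var}N\ll\Delta^2$. The blocks $I_{-1}$ and $I_1$ each have probability $\gg1$, and $\gg\Delta$ levels lie between them. So $\operatorname{Var}N\gg\Delta^2$, and
\begin{equation}\label{Qbound}
1+Q\asymp1 .
\end{equation}
Suppose in addition that, along some sequence $x\to\infty$,
\begin{equation}\label{reg}
B(x+tH)-B(x)=(t+o(1))\Delta\qquad\text{for each real }t .
\end{equation}
By monotonicity this is locally uniform in $t$. Since $\ln(1+sH/x)=s/\Delta+O(\Delta^{-2})$ for bounded $s$, equation (\ref{W}) yields
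\begin{equation}\label{gauss}
W(x+tH)\to\exp\Big(-\int_0^ts\,ds\Big)=e^{-t^2/2},
\end{equation}
again locally uniformly. By (A3) and (\ref{pn}), the law of $(\rho_N-x)/H$ tends to the standard normal law. By (\ref{reg}), so does the law of $(N-B(x))/\Delta$. Its moments converge because of (\ref{pn}). Thus {\it $Q\to0$ along every sequence satisfying (\ref{reg})}.

\subsection{Phase distribution}
The Fourier coefficients of the even function $P$ are
\begin{equation}
C_k=\int_{-\pi}^{\pi}e^{ik\theta}P(\theta)\,d\theta=\sum_n\sqrt{p_np_{n+k}},\qquad k\ge0 .
\end{equation}
Weak convergence is equivalent to convergence of every $C_k$. From (\ref{pn}) and $W\le1$,
\begin{equation}\label{Ckbound}
C_k\ll\sum_j\frac{e^{-c|j|}}{\nu H}\sum_{\rho_n\in I_j}\sqrt{d_nd_{n+k}} .
\end{equation}
Suppose that (\ref{reg}) holds and that, for all fixed $s<t$,
\begin{equation}\label{corr}
\sum_{x+sH<\rho_n\le x+tH}\sqrt{d_nd_{n+k}}=(C_k^\infty+o(1))(t-s)\nu H .
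\end{equation}
Then {\it $C_k\to C_k^\infty$}. Indeed, the blocks with $|j|>J$ contribute $O(e^{-cJ})$ by the Cauchy-Schwarz inequality. On the remaining blocks $\rho_{n+k}-\rho_n=o(H)$. So (\ref{gauss}) and (\ref{corr}) produce the same Gaussian integral as in the normalization, multiplied by $C_k^\infty$.

The Cauchy-Schwarz inequality also gives $\sum_{\rho_n\in I_j}\sqrt{p_n}\ll e^{-c|j|}\Delta^{1/2}$. Removing the factor $e^{-iB(x)\theta}$ from $\psi$, we find
\begin{equation}\label{lip}
|\psi(\theta)|\ll\Delta^{1/2},\qquad \big||\psi(\theta)|-|\psi(\theta')|\big|\ll\Delta^{3/2}|\theta-\theta'| .
\end{equation}

\subsection{A refined number-phase entropic uncertainty relation}
The usual relation is $R_N+R_\phi\ge\ln2\pi$ \cite{bbm,rojas}. It can be strengthened when the amplitudes range over many orders of magnitude. Let $\psi=\sum_na_ne^{-in\theta}$ be any normalized state, with $p_n=|a_n|^2$ and $R_N<\infty$. Define
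\begin{equation}
\kappa=\sup_{s>0}\;s\sum_{|a_n|\ge s}|a_n|\le1 .
\end{equation}
We split the series at height $s$, as in the Marcinkiewicz interpolation argument. The terms with $|a_n|\ge s$ contribute at most $\kappa/s$ to $|\psi|$. Parseval's identity for the other terms gives
\[
\int_{-\pi}^{\pi}\big(|\psi|-\kappa/s\big)_+^2\,\frac{d\theta}{2\pi}\le\sum_{|a_n|<s}|a_n|^2 .
\]
Integrate against $2\,ds/s$ over $0<s\le1$. The right side becomes $R_N$. On the left, for $u\ge\kappa$,
\[
\int_\kappa^\infty(u-v)_+^2\,\frac{2\,dv}{v}=u^2\Big(2\ln\frac u\kappa-3\Big)+4u\kappa-\kappa^2\ge u^2\Big(2\ln\frac u\kappa-3\Big).
\]
The last expression is also a lower bound for $u<\kappa$, where it is not positive. Since $\int|\psi|^2\ln|\psi|^2\,d\theta/2\pi=\ln2\pi-R_\phi$, we arrive at
\begin{equation}\label{eur}
R_N+R_\phi\ge\ln2\pi+2\ln(1/\kappa)-3 .
\end{equation}

\section{Application to physical systems}
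In this section $\ell$ denotes a prime, $\tau$ the divisor function, and $r_D(m)$ the number of representations of $m$ by $D$ squares of arbitrary integers. The classical facts about $r_D$ used below are in \cite{grosswald}.

\subsection{The two-dimensional square box}
Let $\chi$ be the nontrivial character modulo $4$. The function $r(m)=r_2(m)/4=\sum_{e|m}\chi(e)$ is multiplicative and at most $\tau(m)$. We have $d(m)=r(m)$, except that $d(m)=r(m)-1$ for squares $m$. Sierpi\'nski's estimate reads
\begin{equation}\label{circle}
\sum_{m\le y}r(m)=\pi y/4+O(y^{1/3}).
\end{equation}
Landau's theorem gives (A1) with $\beta=K_0/\sqrt L$, where $K_0$ is the Landau-Ramanujan constant.

\paragraph{Levels in short intervals.}
For $s\in\{0,1/2\}$ and $y^{2/5}\le h\le y$ we claim that
\begin{equation}\label{short}
\sum_{\substack{y<m\le y+h\\ r(m)>0}}r(m)^s\asymp h(\ln y)^{2^{s-1}-1}.
\end{equation}
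The upper bound is a case of Shiu's theorem \cite{shiu}. For multiplicative $0\le f\le\tau$, that theorem bounds the sum of $f$ over such an interval by $O\big(h(\ln y)^{-1}\exp\sum_{\ell\le y}f(\ell)/\ell\big)$. Lower bounds of this kind for $s=0$ go back to Hooley \cite{hooley}, and we include a proof.

For squarefree $q$ one has $r(qm)=\sum_{e|(q,m)}\mu(e)\chi(e)r(q/e)r(m/e)$, with $\mu$ the M\"obius function. Hence, by (\ref{circle}), for any interval $J\subset[1,2y]$,
\[
\sum_{b\in J,\ q|b}r(b)=\frac\pi4|J|g(q)+O(\tau(q)^2y^{1/3}).
\]
Here $g$ is multiplicative and $1-g(\ell)=(1-1/\ell)(1-\chi(\ell)/\ell)$. Apply the fundamental lemma of the sieve \cite{opera} with level $y^{1/100}$, sifting by the primes below $y^\eta$ for a small absolute constant $\eta<1/100$. The total remainder is $O(y^{0.35})$.

For each $a<y^\eta$, the surviving $b\in(y/a,(y+h)/a]$ therefore satisfy $\sum r(b)\gg h/(a\ln y)$. They have boundedly many prime factors, so $r(b)\ll1$. Thus $\gg h/(a\ln y)$ of them have $r(b)>0$. Let $a$ run over the squarefree integers composed of primes $\equiv1\pmod4$. The products $ab$ are distinct, and $r(ab)\ge r(a)$. The standard estimate $\sum_ar(a)^s/a\gg(\ln y)^{2^{s-1}}$ now proves (\ref{short}).

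The $O(1+h/\sqrt y)$ squares in the interval are negligible. So (\ref{circle}) and (\ref{short}) establish (A2) and (A3) with $\nu=\pi/4$.

\paragraph{Mandel parameter.}
The bound (\ref{Qbound}) now holds for all large $z$. Fix $\eps>0$. By section \ref{mandel} there is an $\eta>0$ such that, for large $x$, we have $|Q|\le\eps$ whenever
\begin{equation}\label{reg2}
|B(x+tH)-B(x)-t\Delta|\le\eta\Delta\qquad\text{for all }|t|\le1/\eta .
\end{equation}
Otherwise some sequence would satisfy (\ref{reg}) with $|Q|>\eps$.

Let $x\in[X,2X]$, $h=X^{0.45}$ and $\eta'>0$. We use the short interval theorem of Matom\"aki and Radziwi{\l}{\l} \cite[Corollary 1.1]{mr} for sums of two squares. With Landau's theorem it gives
\[
|B(y+h)-B(y)-\beta h|\le\eta'\beta h
\]
for all $y\in[X/2,4X]$ outside a set of measure $O(X^{1-c(\eta')})$. By Markov's inequality, for all $x$ outside a set of measure $O_{\eta,\eta'}(X^{1-c(\eta')})$, the exceptional $y$ within $H/\eta$ of $x$ have measure at most $\eta'H$. By (\ref{short}), $B(y+h)-B(y)\ll\beta h$ for every $y$ in this range. So for such $x$ and $|t|\le1/\eta$,
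\[
B(x+tH)-B(x)=\int_x^{x+tH}\frac{B(y+h)-B(y)}h\,dy+O(\beta h)=t\Delta+O(\eta'\Delta/\eta+\beta h).
\]
Taking $\eta'$ to be a small multiple of $\eta^2$ gives (\ref{reg2}). This proves (ii) for $D=2$.

In particular, the plateau at $Q\approx-1$ in \cite{hthr} cannot persist. Truncation is its likely cause. That paper lists the levels up to $\rho_{22}=63$, whereas at $z=14$ the envelope $W$ peaks at $196$. Any truncated series tends to a number state as $z\to\infty$.

\paragraph{Phase distribution.}
We show that neighboring levels rarely have comparable large degeneracies. The tool is Henriot's uniform version \cite[Corollary 1 and the subsequent remark]{henriot} of the Nair-Tenenbaum bound \cite{nt}, in the following special case.

Suppose that $\Phi\ge0$ satisfies $\Phi(a_1b_1,a_2b_2)\le\tau(a_1a_2)^3\Phi(b_1,b_2)$ whenever $(a_1a_2,b_1b_2)=1$. Let $I\subset[x/2,2x]$ be an interval of length $H$, and let $1\le h\le H$. Then
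\begin{equation}\label{NT}
\sum_{m\in I}\Phi(m,m+h)\ll\frac{S(h)H}{L^2}\sum_{a,b\le2x}\frac{\Phi(a,b)}{ab},\qquad S(h)=\prod_{\ell|h}\Big(1+\frac1\ell\Big)^C ,
\end{equation}
with absolute constants. Note that $\sum_{h\le Y}S(h)\ll Y$. In one variable the corresponding bound is $\sum_{m\in I}\Phi(m)\ll HL^{-1}\sum_{a\le2x}\Phi(a)/a$.

Let $\mathcal Z(t)=\sum_ar(a)^{1+it}/a$, summed over the $a$ with $r(a)>0$ and no prime factor above $2x$. Its Euler factor is $1+2^{1+it}/\ell+O(\ell^{-2})$ for $\ell\equiv1\pmod4$, and $1+O(\ell^{-2})$ otherwise. Mertens' theorem for progressions gives $|\mathcal Z(t)|\ll L^{\cos(t\ln2)}$. Consequently
\begin{equation}\label{Z}
\int_{-\infty}^\infty\frac{|\mathcal Z(t)|}{1+t^2}\,dt\ll\frac{L}{\sqrt\lambda},\qquad
\int_{-\infty}^\infty\frac{|\mathcal Z(t)|^2}{1+t^2}\,dt\ll\frac{L^2}{\sqrt\lambda}.
\end{equation}
For $u,v>0$ we have
\[
\min(u,v)^2=uv\,e^{-|\ln(u/v)|}=\frac1\pi\int_{-\infty}^\infty\frac{u^{1+it}v^{1-it}}{1+t^2}\,dt ,
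\]
and therefore
\begin{equation}\label{min}
\sum_{a,b\le2x}\frac{\min(r(a),r(b))^2}{ab}\ll\frac{L^2}{\sqrt\lambda}.
\end{equation}

Fix a central block $I_j$, an integer $1\le k\le\lambda$ and a parameter $M\ge1$. For $\rho_n\in I_j$ put
\[
h_n=E_{n+k}-E_n,\qquad v_n=\min(r(E_n),r(E_{n+k})).
\]
By (A2), $h_n\le H$. No point lies in more than $k$ of the intervals $[E_n,E_{n+k})$, so $\sum h_n\le2kH$. Hence the $n$ with $h_n>Mv_n$ contribute at most $2kH/M$ to $\sum v_n$.

For the other $n$ we have $v_n=\varphi_{h_n}(v_n)$, where
\[
\varphi_h(v)=v\min\{1,(Mv/h)^2\}.
\]
This function is nondecreasing, and $\varphi_h(tv)\le t^3\varphi_h(v)$ for $t\ge1$. So $\Phi(a,b)=\varphi_h(\min(r(a),r(b)))$ is admissible in (\ref{NT}). Partial summation gives $\sum_hS(h)\varphi_h(v)\ll Mv^2$ for integers $v\ge0$. Summing (\ref{NT}) over $h\le H$ and using (\ref{min}), we obtain
\[
\sum_{\rho_n\in I_j}v_n\ll H\Big(\frac kM+\frac M{\sqrt\lambda}\Big)\ll Hk^{1/2}\lambda^{-1/4}
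\]
on choosing $M=k^{1/2}\lambda^{1/4}$.

Now $d_nd_{n+k}\le v_n\,(r(E_n)+r(E_{n+k}))$, and the second factor has sum $O(H)$ by (\ref{circle}). The Cauchy-Schwarz inequality and (\ref{Ckbound}) give
\begin{equation}\label{flat}
C_k\ll k^{1/4}(\ln\ln z)^{-1/8}.
\end{equation}
This proves (i) for $D=2$, with no exceptional amplitudes. In particular, the phase variance on $[-\pi,\pi]$ tends to the random-phase value $\pi^2/3$.

The peak seen in \cite{hthr} is nevertheless present. By (\ref{pn}) and (\ref{short}) with $s=1/2$,
\[
\psi(0)\asymp H^{1/2}L^{1/\sqrt2-1},\qquad \sum_n\sqrt{p_n}\,(n-B(x))^2\ll\Delta^2\psi(0).
\]
Hence $\psi(0)(1-C\Delta^2\theta^2)\le|\psi(\theta)|\le\psi(0)$, and
\begin{equation}\label{peak}
P(0)\asymp z(\ln z)^{\sqrt2-7/4},\qquad \int_{|\theta|\le1/\Delta}P\,d\theta\asymp(\ln z)^{\sqrt2-3/2}.
\end{equation}
The peak grows without bound while its weight tends to zero. Since $3/2-\sqrt2<0.09$, this loss is too slow to be apparent in a plot.

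\paragraph{Entropies.}
On $I_j$ we have $p_n\le\alpha_jr(E_n)$, with $\alpha_j=Ce^{-c|j|}/H$. For $0<s\le1$ put $\sigma=s^2/\alpha_j$ and
\[
\varphi(v)=v\,e^{-|\ln(v/\sigma)|/2}=\min\big(\sqrt{\sigma v},\,v^{3/2}/\sqrt\sigma\big).
\]
If $\sqrt{p_n}\ge s$, then $r(E_n)\ge\sigma$ and $s\sqrt{p_n}\le\alpha_j\varphi(r(E_n))$. The function $\varphi\circ r$ is admissible in the one-variable form of (\ref{NT}). Write $e^{-|u|/2}=\frac2\pi\int e^{itu}(1+4t^2)^{-1}dt$ and use (\ref{Z}). Uniformly in $\sigma$, this gives
\[
\sum_{\rho_n\in I_j}\varphi(r(E_n))\ll\frac HL\int_{-\infty}^\infty\frac{|\mathcal Z(t)|}{1+t^2}\,dt\ll\frac H{\sqrt\lambda}.
\]
Summation over $j$ gives $\kappa\ll\lambda^{-1/2}$. Then (\ref{eur}) yields
\begin{equation}\label{ent2}
R_N+R_\phi\ge\ln\ln\ln z-O(1),
\end{equation}
which is (iii) for $D=2$.

\subsection{Boxes of dimension at least three}
Let $G=\prod_\ell\Z_\ell$ be the group of profinite integers, with its Haar probability measure. Periodic sequences are the locally constant functions on $G$, and they are dense in $L^2(G)$. For a sequence $v$ put
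\[
\|v\|_*^2=\limsup_{y\to\infty}\;y^{-2/5}\sum_{y<m\le y+y^{2/5}}|v(m)|^2 .
\]
For periodic $g$ this equals $\|g\|_2^2$. We say that $V\in L^2(G)$ {\it models} $v$ if $\|v-g\|_*+\|V-g\|_2$ can be made arbitrarily small with $g$ periodic.

Approximation by periodic functions gives the following rules.
\begin{itemize}
\item The model is unique, is nonnegative if $v$ is, and is compatible with sums and shifts.
\item Models multiply if one of the two sequences is bounded.
\item If $V,V'$ model $v,v'$, then the means of $vv'$ over $(y,y+y^{2/5}]$ tend to $\int VV'$.
\item If $v\ge0$, then $\sqrt V$ models $\sqrt v$, because $|\sqrt a-\sqrt b|^2\le|a-b|$.
\end{itemize}

\paragraph{Degeneracies.}
Let $c_D=\pi^{D/2}/(2^D\Gamma(D/2))$ and $u(m)=d(m)/(c_Dm^{D/2-1})$. Representations with a zero coordinate number $O(r_{D-1}(m))=O(m^{(D-3)/2+\eps})$. Hence
\begin{equation}\label{u}
u(m)=\frac{r_D(m)}{2^Dc_Dm^{D/2-1}}+O(m^{-1/4}).
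\end{equation}
We show that $u$ has a model $F$. It suffices to find periodic $g_Y$ with $\|u-g_Y\|_*\to0$ as $Y\to\infty$, since these then converge in $L^2(G)$.

For $D\ge5$, Hardy's asymptotic formula gives $u(m)=F(m)+O(m^{-1/4})$, where $F$ is the singular series. This is an absolutely convergent Fourier series on $G$, bounded below by a positive constant.

For $D=4$, Jacobi's formula reads
\begin{equation}\label{jacobi}
\frac{r_4(m)}{8m}=\sum_{e|m}\frac1e-\sum_{4e|m}\frac1e .
\end{equation}
The terms with $e\le Y$ are periodic. Over $(y,y+y^{2/5}]$ the others have root mean square
\[
\ll\sum_{Y<e\le2y}e^{-1}(e^{-1}+y^{-2/5})^{1/2}\ll Y^{-1/2}+o(1).
\]

For $D=3$, the formulas of Gauss and Dirichlet give
\begin{equation}\label{r3}
\frac{r_3(m)}{\sqrt m}=\sum_{e^2|m}\frac{\vartheta(m/e^2)\Lambda(m/e^2)}e,\qquad
\Lambda(m)=\sum_{k\ \rm odd}\frac1k\Big(\frac{-m}k\Big).
\end{equation}
Here $\vartheta$ has period $8$ and takes the values $0$, $16/\pi$ and $24/\pi$. Let $\Lambda_Y$ be the periodic partial sum over $k\le Y$. For a nonprincipal character $\chi'$ modulo $q$, Burgess's bound \cite{burgess} is $\sum_{k\le t}\chi'(k)\ll t^{1/2}q^{3/16+\eps}$. With $K=y^{0.39}$, it shows that $\Lambda=\Lambda_K+o(1)$ uniformly for $m\le2y$.

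Let $J\subset[1,2y]$ be an interval of length at least $y^{0.395}$. Expand the square below, and apply the P\'olya-Vinogradov inequality when $kk'$ is not a square. This gives
\[
\sum_{m\in J}|\Lambda_K(m)-\Lambda_Y(m)|^2\ll|J|\sum_{n>Y}\frac{\tau(n^2)}{n^2}+\sum_{k,k'\le K}\frac{\ln y}{\sqrt{kk'}}\ll|J|\big(Y^{-1/2}+o(1)\big).
\]
So the root mean square over $J$ is $O(Y^{-1/4})+o(1)$ for $\Lambda-\Lambda_Y$, and $O(1)$ for $\Lambda$.

In (\ref{r3}), a term with $e\le\ln^2y$ therefore has root mean square $O(e^{-2})$ over $(y,y+y^{2/5}]$. Since $\Lambda\ll\ln y$, the remaining terms contribute
\[
\ll\ln y\sum_{\ln^2y<e\le\sqrt{2y}}e^{-1}(e^{-2}+y^{-2/5})^{1/2}=o(1).
\]
Keeping only $e\le Y$ and replacing $\Lambda$ by $\Lambda_Y$ thus gives a periodic approximation with error $O(Y^{-1/4})$ in $\|\cdot\|_*$.

Hence $F$ exists for every $D\ge3$. Lattice points in the positive part of a large ball are equidistributed in residue classes. Evaluating $\sum_{m\le y}d(m)g(m)$ in two ways, we find for periodic $g$ that
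\begin{equation}\label{law}
\int_GFg=\int_{G^D}g(\omega_1^2+\dots+\omega_D^2)\,d\omega_1\cdots d\omega_D .
\end{equation}
In particular, $f=\sqrt F$ has norm one.

\paragraph{Levels.}
For $D\ge5$ every large integer is a level. For $D=4$ the only large exceptions are $2\cdot4^a$, $6\cdot4^a$ and $14\cdot4^a$ \cite{grosswald}. In these cases put $A=G$.

For $D=3$, let $A$ consist of the $\omega\in G$ whose $2$-adic component lies in none of the sets $4^a(7+8\Z_2)$, $a\ge0$. Its measure is $|A|=5/6$. All levels lie in $A$. By the three squares theorem, a positive integer in $A$ that is not a level is a sum of two squares. Such integers are negligible by (\ref{short}). Moreover, for each $j$, the indicator of $A$ agrees with a periodic function off the multiples of $4^j$.

In every case, then, $1_A$ models the indicator of the levels, and $f$ vanishes almost everywhere off $A$. Conditions (A1)--(A3) and (\ref{reg}) follow, with $\beta=|A|$ and $\nu=c_Dx^{D/2-1}$. So $Q\to0$, which completes (ii).

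\paragraph{The limiting phase distribution.}
Every positive integer $\equiv3\pmod8$ is a sum of three odd squares. Adding $D-3$ ones, we see that consecutive levels differ by at most $8$. For $m=E_n$,
\[
\sqrt{u(E_n)u(E_{n+k})}=\sum_{h=k}^{8k}\sqrt{u(m)u(m+h)}\;1\{(m,m+h)\text{ contains exactly }k-1\text{ levels}\}.
\]
The right side vanishes if $m$ is not a level. The indicator in it is a polynomial in shifts of the indicator of the levels.

Let $T\omega$ be the first of $\omega+1,\omega+2,\dots$ that lies in $A$. The map $T$ is induced on $A$ by an ergodic rotation, so it is invertible, measure preserving and ergodic. The rules for models give (\ref{corr}), and hence
\begin{equation}\label{limit}
C_k\to\int_Af(\omega)f(T^k\omega)\,d\omega .
\end{equation}
Thus $\mu_D$ exists. It is the spectral measure of $f$ for the unitary operator $Ug=g\circ T$ on $L^2(A)$.

\subsection{The three-dimensional box}
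\paragraph{Phase distribution.}
The counting function of sums of three squares is known to fluctuate like a sum of digits \cite{os}. We turn this fluctuation into spectral information by the weak limit method familiar from Chacon's transformation \cite{chacon}.

For odd $q$, let $\mathcal H_q\subset L^2(A)$ consist of the functions that depend only on the $2$-adic component of $\omega$ and on $\omega\bmod q$. These subspaces reduce $U$, and their union is dense. Let $\iota$ be the indicator of $\bigcup_a4^a(7+8\Z_2)$ in $\Z_2$, so that $\iota(4\xi)=\iota(\xi)$. Put
\[
V(\xi)=\sum_{i=1}^{4q}\iota(\xi+i),\qquad \pi_v=|\{V=v\}|,\qquad \Pi(\zeta)=\sum_{v=0}^{4q}\pi_v\zeta^v .
\]
If $\xi\equiv2\pmod8$, then $V(\xi+1)-V(\xi)=\iota(\xi+1+4q)-\iota(\xi+1)=1$. Hence two consecutive coefficients of $\Pi$ are positive.

Let $h=4^jq$. Write the $2$-adic component of $\omega$ as $b+4^{j-1}\xi_j$, with $0\le b<4^{j-1}$ an integer. We count the points of $\omega+1,\dots,\omega+h$ outside $A$. Those of type $4^a(7+8\Z_2)$ with $a\le j-2$ have a period dividing $h$, so their number does not depend on $\omega$. The others are multiples of $4^{j-1}$, and there are $V(\xi_j)$ of them.

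Exactly $s_j-V(\xi_j)$ of the $h$ points therefore lie in $A$, where the integers $s_j\to\infty$ do not depend on $\omega$. So
\[
T^{s_j}\omega=T^{V(\xi_j)}(\omega+h)\qquad\text{whenever }\omega,\ \omega+h\in A .
\]
As $j\to\infty$, $h$ tends to zero in $\Z_2\times\Z/q\Z$, so translation by $h$ tends strongly to the identity on $L^2$ of that group. For bounded $g\in\mathcal H_q$ it follows that
\[
\Big\|U^{s_j}g-\sum_v1\{V(\xi_j)=v\}\,U^vg\Big\|_2\to0 .
\]
The variable $\xi_j$ is Haar distributed. For large $j$ it is independent of any given periodic function. Hence $1\{V(\xi_j)=v\}\to\pi_v$ in the weak-$*$ topology of $L^\infty$, and
\begin{equation}\label{weak}
U^{s_j}\to\Pi(U)\qquad\text{weakly on }\mathcal H_q .
\end{equation}

On the absolutely continuous subspace of $\mathcal H_q$, the Riemann-Lebesgue lemma gives $U^{s_j}\to0$ weakly. So $\Pi(U)=0$ there. Since $\Pi$ has finitely many zeros, this subspace is trivial.

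If $\zeta$ is an eigenvalue on $\mathcal H_q$, then $\zeta^{s_j}\to\Pi(\zeta)$, so $|\Pi(\zeta)|=1$. Equality in the triangle inequality, with two consecutive positive coefficients, forces $\zeta=1$.

By density, $U$ has purely singular spectrum, and $1$ is its only eigenvalue. By ergodicity its eigenfunctions are constant. Thus $\mu_3$ is singular, and its only atom is at $0$, with mass
\begin{equation}
a_3=\frac65\Big(\int_A\sqrt F\Big)^2>0 .
\end{equation}
By (\ref{law}), $F$ has mean $3/2$ on the class $1\bmod8$ and mean $1$ on the class $3\bmod8$. Both classes lie in $A$. So $F$ is not constant on $A$, and the Cauchy-Schwarz inequality gives $a_3<1$. This proves (i) for $D=3$.

\paragraph{Entropies.}
Since $\|u\|_*<\infty$, equation (\ref{pn}) gives $\sum p_n^2\ll1/\Delta$. Hence $R_N\ge-\ln\sum p_n^2\ge\ln\Delta-O(1)$.

Fix $0<\eps<1$ and let $\Omega=\{\theta:|\psi|^2\ge\eps\Delta\}$. By (\ref{lip}), an arc of length $1/\Delta$ centered in $\Omega$ has probability $\gg\eps^{3/2}$. So $\Omega$ is covered by $O_\eps(1)$ arcs of length $2/\Delta$. Pass to subsequences along which the centers converge. Weak convergence to $\mu_3$ then gives $\limsup\int_\Omega P\le a_3$.

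We have $|\psi|^2\ll\Delta$ on $\Omega$ and $|\psi|^2<\eps\Delta$ off $\Omega$. Therefore
\[
R_\phi\ge-\ln\Delta+(1-a_3-o(1))\ln(1/\eps)-O(1),
\]
where the last constant does not depend on $\eps$. As $\eps$ is arbitrary, $R_N+R_\phi\to\infty$.

\subsection{Boxes of dimension at least four}
\paragraph{Phase distribution.}
Here $T\omega=\omega+1$, and the characters of $G$, indexed by $\mathbb Q/\Z$, diagonalize $U$. So (\ref{limit}) gives
\begin{equation}
\mu_D=\sum_{\alpha\in\mathbb Q/\Z}|\widehat f(\alpha)|^2\,\delta_{2\pi\alpha}.
\end{equation}
By (\ref{law}) and the evaluation of Gauss sums, $|\widehat F(1/\ell)|=\ell^{-D/2}$ for every odd prime $\ell$. Thus $F=f^2$ has infinitely many nonzero Fourier coefficients, and so does $f$. This completes (i).

\paragraph{Entropies.}
Norms are now taken with respect to $d\theta/2\pi$, and $H=\Delta=z$. The central levels split into $O(1)$ runs $J$ of consecutive integers. On each run $E_n-n$ is constant. For $m=E_n$, the amplitude $\sqrt{p_n}$ equals a constant of order $\Delta^{-1/2}$ times $b_m\sqrt{u(m)}$, where
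\[
b_m=\big((m/x)^{D/2-1}W(m-D)\big)^{1/2}.
\]
On the central blocks $b_m\ll e^{-c|m-x|/\Delta}$, and $b_m$ has total variation $O(1)$. Partial summation bounds the sum below by $O(\min\{1+\Delta/q,\,|\sin(q\theta/2)|^{-1}\})$. Hence
\begin{equation}\label{norm}
\Big\|\sum_{m\in J,\ q|m}b_me^{-im\theta}\Big\|_{3/2}\ll(1+\Delta/q)^{1/3}.
\end{equation}

For $D\ge5$ we have $\sqrt u=f+O(x^{-1/8})$. The Wiener-L\'evy theorem shows that $f$ has an absolutely convergent Fourier series. We apply (\ref{norm}) with $q=1$ to each of its terms.

For $D=4$, equations (\ref{u}) and (\ref{jacobi}) give $\sqrt{u(m)}=(\sqrt8/\pi)\sum_{q|m}g(q)+O(x^{-1/8})$ with $g$ multiplicative. Evaluation at prime powers gives $|g(2^i)|\le2^{-i/2}$, and $|g(\ell^i)|\le\ell^{-i}$ for odd $\ell$. So $\sum_{q\le2x}|g(q)|(1+\Delta/q)^{1/3}\ll\Delta^{1/3}$.

In both cases the error term contributes $O(\Delta^{-1/4})$ to $\psi$ in $L^2$. Altogether $\|\psi\|_{3/2}\ll\Delta^{-1/6}$. Jensen's inequality now gives
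\[
R_\phi-\ln2\pi=4\int|\psi|^2\ln|\psi|^{-1/2}\,\frac{d\theta}{2\pi}\le4\ln\|\psi\|_{3/2}^{3/2}\le-\ln\Delta+O(1).
\]
The Gaussian entropy bound gives $R_N\le\frac12\ln\big(2\pi e(\operatorname{Var}N+\frac1{12})\big)=\ln\Delta+O(1)$. So $R_N+R_\phi$ is bounded. This completes (iii) and the proof of the theorem.

\subsection{The isotropic harmonic oscillator}
Here $\rho_n=n$ and $d_n=\binom{n+D-1}{D-1}$. Conditions (A1)--(A3), (\ref{reg}) and (\ref{corr}) hold with $\beta=1$ and $C_k^\infty=1$. So $Q\to0$ and $P(\theta)d\theta\to\delta_0$. Unlike the boxes, the oscillator acquires a sharp phase.

Kummer's transformation gives $\mathcal N(x)=e^x\prod_{i=1}^{D-1}(1+x/x_i)$, where the $x_i>0$ are the zeros of the Laguerre polynomial of degree $D-1$. Hence, for $D\ge2$ and $z\ne0$,
\[
\operatorname{Var}N-\langle N\rangle=x^2(\ln\mathcal N)''=-\sum_i\frac{x^2}{(x+x_i)^2}<0 .
\]
This confirms the sub-Poissonian statistics observed numerically for $D=2,3$ in \cite{hthr}.

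\section{Gazeau-Klauder coherent states and time evolution}
The Gazeau-Klauder states \cite{gk,sbarba,hthr} are obtained by multiplying the $n$th term of (\ref{state}) by $e^{-i\rho_n\gamma}$, where $\gamma$ is the time. This leaves $p_n$, $Q$, $R_N$ and $\kappa$ unchanged. The phase distribution of the evolved state satisfies
\[
\Big|\int_{-\pi}^\pi e^{ik\theta}P(\theta,\gamma)\,d\theta\Big|=\Big|\sum_n\sqrt{p_np_{n+k}}\,e^{i(\rho_{n+k}-\rho_n)\gamma}\Big|\le C_k .
\]
So, for the square box, the estimates (\ref{flat}) and (\ref{ent2}) hold uniformly in $\gamma$. The phase becomes uniform and the entropy sum diverges at all times, including revival times. The same argument applies to any choice of phases for the coefficients.

\section{Summary and conclusion}
We have determined the limiting phase distribution of the generalized coherent states of every cubic box of dimension at least two. Absolutely continuous, singular continuous and pure point measures all occur, according to the dimension. The entropy sum diverges precisely in the two cases where the limit has a continuous part. The Mandel parameter tends to the Poissonian value zero, apart from a possible sparse set of amplitudes in two dimensions, and it never approaches $-1$.

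The failure of the phase to localize is due to the factors $d_n$. If they are removed from the weights, then $p_n$ is unimodal and $2-2C_1\le\sum_{n\in\Z}|p_{n+1}-p_n|\ll1/\Delta$, so the phase becomes sharp.

Three questions about the square box remain open. We have not proved that $Q\to0$ without exceptions. This would follow from (\ref{reg}) for all $x$, that is, from an asymptotic count of sums of two squares in every interval of length about $x^{1/2}(\ln x)^{1/4}$. We do not claim that the rates in (\ref{flat}) and (\ref{ent2}) are optimal. Finally, the phase squeezing parameter of \cite{hthr} involves the value of $P$ at a single point, which weak convergence does not determine.

\end{document}
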